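# Logistic regression in high dimension: the coefficients and the likelihood ratio are always inflated

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study maximum likelihood in logistic regression with Gaussian covariates, when the ratio of the dimension to the sample size tends to $\kappa>0$. The estimator is then described by the nonlinear system of Sur and Candès. Numerical solutions of this system indicate that coefficients are overestimated and that classical p-values are too small. We prove both statements throughout the region where the estimator exists. The coefficients are multiplied by a factor larger than $1/(1-\kappa)$, whatever the signal strength. It follows that the variance exceeds its classical value by a factor larger than $(1-\kappa)^{-3}$, and that the fitted probabilities are over-confident at every level, which was known only for small $\kappa$. We also prove that the constant which rescales Wilks' chi-square law is always larger than one, and we treat the probit link.

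## 1. Introduction

In epidemiology, in economics and in machine learning, a binary response is commonly modelled by logistic regression. When the number $d$ of covariates is fixed and the sample size $n$ grows, the maximum likelihood estimator (MLE) is consistent. Its variance is the inverse Fisher information, and likelihood ratio statistics have chi-square limits.

Sur and Candès [11] showed that this theory must be replaced when $d/n\to\kappa>0$. The MLE is centred at $\alpha$ times the true parameter, its coordinates have a variance governed by a number $\sigma^2$, and the chi-square limit is multiplied by a constant $R$. These numbers are defined implicitly by three nonlinear equations, which leaves three questions.

1. Is $\alpha$ always larger than one, and by how much?
2. Is the variance always larger than the classical one, and are the fitted probabilities always too extreme?
3. Is $R$ always larger than one, so that the usual test always rejects too often?

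Positive answers are part of the accepted description of this regime. They are displayed in [11] by solving the system numerically, and the inequality $\alpha>1$ is stated in [14]. To our knowledge, they have not been proved for general $\kappa$ and general signal strength.

Several special cases have been studied. In fixed dimension, Cordeiro and McCullagh [5] found a bias close to $d\beta/n$ for a small parameter $\beta$. Sur, Chen and Candès [12] treated the case $\beta=0$, for which they report $R>1$. Bai, Mei, Wang and Xiong [1] expanded the system at $\kappa=0$ and proved over-confidence for $\kappa$ below an unspecified threshold depending on the signal strength. They also constructed another link for which over-confidence fails, so the sign of the effect depends on the model. Chen and Mazumdar [4] likewise analyse the system as $\kappa\to0$. For arbitrary $\kappa$, Taheri, Pedarsani and Thrampoulidis [13] bounded the ratio $\sigma/\alpha$ from below, which says nothing about $\alpha$ itself.

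We answer the three questions for all admissible parameters. Section 2 introduces the model and the system. Section 3 proves the bound $\alpha>1/(1-\kappa)$, whose first-order term is the one predicted by [5], and deduces the answer to the second question. Section 4 proves that $R>1$, and that $R>1/(1-\kappa)$ in the absence of signal. Section 5 is devoted to the probit link. The technical lemmas are proved in the appendices.

## 2. Definitions, notations and statistical model

We write
$$S(t)=\frac1{1+e^{-t}},\qquad T(t)=S(t)-\frac12=\frac12\tanh\frac t2 .$$
The density of $\mathcal N(0,s^2)$ is $\varphi_s$, and $Z$ is a standard normal variable independent of all other variables.

**The model.** We observe $n$ independent pairs $(X_i,Y_i)$ with $X_i\sim\mathcal N(0,\Sigma)$ in $\mathbb R^d$, $\Sigma$ invertible, $Y_i\in\{-1,1\}$ and
$$\mathbb P(Y_i=1\mid X_i)=S(X_i^\top\beta).$$
We let $d/n\to\kappa>0$ and $\beta^\top\Sigma\beta\to\gamma^2$. The number $\gamma$ is the *signal strength*.

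Let $G\sim\mathcal N(0,\gamma^2)$ and $I=\mathbb E\,S'(G)$. Let $U$ have density $2S(u)\varphi_\gamma(u)$, with $U=0$ if $\gamma=0$. This is the limiting law of the margin $Y_iX_i^\top\beta$.

**The system.** For $\lambda>0$, define two functions $P$ and $\theta$ by
$$P(v)-\lambda S(-P(v))=v,\qquad \theta(v)=S(-P(v)).$$
Given $\alpha\in\mathbb R$ and $\sigma>0$, put
$$r=\sqrt\kappa\,\sigma,\qquad V=\alpha U+rZ,\qquad \Theta=\theta(V),\qquad m=-\mathbb E\,\theta'(V).$$
The Sur–Candès system in the unknowns $(\alpha,\sigma,\lambda)$ is
$$\mathbb E[U\Theta]=0,\qquad \lambda^2\,\mathbb E\,\Theta^2=\kappa r^2,\qquad \lambda m=\kappa. \tag{1}$$
In [11] it is written with a Gaussian pair $(Q_1,Q_2)$ and a weight $2S(Q_1)$. Under this weight $(Q_1,-Q_2)$ has the law of $(U,V)$, and the proximal value used there is $-P(V)$. When $\gamma=0$, the first equation is empty and $\alpha$ plays no role. We set $R=r^2/\lambda$.

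The statistical meaning of (1) is given by the following known results.

**Theorem 2.1** ([3, 11, 14]; see [8] for the solvability of the system). *Let $\kappa<\min_t\mathbb E(Z-tU)_+^2$. Then the MLE $\hat\beta$ exists with probability tending to one, and the solution of (1) has the following properties.*

1. *If $\gamma>0$, then $\beta^\top\Sigma\hat\beta\to\alpha\gamma^2$ and $\hat\beta^\top\Sigma\hat\beta\to\alpha^2\gamma^2+r^2$ in probability.*
2. *Let $\tau_j^2=1/(\Sigma^{-1})_{jj}$. If $\sqrt n\,\tau_j\beta_j=O(1)$, then $\sqrt n\,\tau_j(\hat\beta_j-\alpha\beta_j)$ converges in law to $\mathcal N(0,\sigma^2)$.*
3. *If $k$ given coefficients vanish, with $k$ fixed, then twice the log-likelihood ratio for this hypothesis converges in law to $R\chi^2_k$.*

The classical values are $\alpha=1$, $R=1$ and, for a null coordinate, $\sigma^2=1/I$. Our inequalities hold for **every** solution of (1) with $\kappa,\sigma,\lambda>0$. Theorem 2.1 serves only to interpret them.

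**Properties of $\theta$.** The function $\theta$ is a decreasing bijection from $\mathbb R$ onto $(0,1)$, and
$$\theta'=-\omega(\theta),\qquad \omega(z)=\frac{z(1-z)}{1+\lambda z(1-z)}.$$
The function $\omega$ is strictly concave and symmetric about $1/2$. In particular, $h=-\theta'/\theta=\omega(\theta)/\theta$ is increasing in $v$.

Write $v^*=-\lambda-v$ for the reflection about $-\lambda/2$. The definition of $P$ gives
$$v+\frac\lambda2=P(v)+\lambda T(P(v)),\qquad P(v^*)=-P(v),\qquad \theta(v^*)=1-\theta(v). \tag{2}$$

We also use the smoothed function $A(v)=\mathbb E\,\theta(v+rZ)$, which satisfies $A(v^*)=1-A(v)$. Recall that a convolution of symmetric unimodal functions is symmetric and unimodal. Hence $-A'$, like $-\theta'$, is symmetric and unimodal about $-\lambda/2$.

**First consequences of the system.** Gaussian integration by parts gives $\mathbb E[Z\Theta]=-rm$. Since $P(V)=V+\lambda\Theta$, the system implies
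$$\mathbb E[V\Theta]=-r^2m,\qquad \mathbb E[P(V)\Theta]=0,\qquad \mathbb E\,\Theta^2=Rm=\frac{r^2m^2}{\kappa}. \tag{3}$$
We have $rm\le\mathbb E[Z_-\Theta]\le(\mathbb E\,\Theta^2/2)^{1/2}$ and $m<\max\omega=1/(4+\lambda)$. Therefore
$$\kappa\le\frac12,\qquad \frac1{1-\kappa}<1+\frac\lambda4. \tag{4}$$
If $\gamma>0$, the density of $U$ has logarithmic derivative $S(-u)-u/\gamma^2$. Integrating by parts, and using $\mathbb E[U\Theta]=0$ and $S(u)+S(-u)=1$, we get
$$\alpha m=\mathbb E[S(-U)\Theta],\qquad \mathbb EU=2\gamma^2I,\qquad \mathbb EU^2=\gamma^2. \tag{5}$$
In particular $\alpha>0$.

## 3. Inflation of the coefficients

### 3.1 Lower bound of the inflation factor

**Theorem 3.1.** *If $\gamma>0$, every solution of (1) satisfies*
$$\alpha>\frac1{1-\kappa}.$$

The equations $\mathbb E[U\Theta]=0$ and $\mathbb E[P(V)\Theta]=0$ express that the likelihood is stationary along the true parameter and along the fitted one. We show that they cannot both hold when $\alpha$ is too small. Proving inconsistency through the sign of a radial derivative is a technique used in [6] for Fréchet means.

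To find the sign here, we pair each $v$ with $v^*$. We use the relation $S(-u)=e^{-u}S(u)$, which is the symmetry condition for log-likelihood ratios familiar in coding theory [9].

Let $f$ be the density of $V$. For $v>-\lambda/2$, put
$$p=P(v),\qquad x=\frac{v+\lambda/2}{\alpha}=\frac{p+\lambda T(p)}\alpha,\qquad L=\log\frac{f(v)}{f(v^*)},\qquad \bar f=f(v)+f(v^*).$$
Integrals against $\bar f$ are over $v>-\lambda/2$. We have $f(v)=S(L)\bar f$ and $f(v^*)=S(-L)\bar f$. So for any function $\xi$ with $\xi(v^*)=-\xi(v)$,
$$\mathbb E\,\xi(V)=2\int\xi\,T(L)\,\bar f,\qquad \mathbb E[\xi(V)\theta(V)]=\int\xi\,\bigl(T(L)-T(p)\bigr)\bar f. \tag{6}$$

The proof relies on four lemmas, established in Appendix A. The first three do not assume (1).

**Lemma 3.1.** *Let $\alpha,\gamma>0$. If $r^2\le\alpha\lambda$, then $L\ge x$. If $r^2=\alpha\lambda$, then $L=x$. In the latter case the function $e(v)=\mathbb E[U\mid V=v]$ satisfies $e(v^*)=-e(v)$ and is positive for $v>-\lambda/2$.*

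**Lemma 3.2.** *Let $1<\alpha<1+\lambda/4$. There is a unique $p_0>0$ with $\lambda T(p_0)/p_0=\alpha-1$. Put $w_0=T'(p_0)$. For $p\neq p_0$, the number $x$ lies strictly between $p$ and $p_0$, and*
$$T(x)-T(p)\ge w_0(x-p),\qquad p\,\bigl(T(x)-T(p)\bigr)>w_0\,x(x-p). \tag{7}$$

**Lemma 3.3.** *Let $\alpha,\gamma>0$ and $H(t)=\mathbb E[U\theta(\alpha U+\sqrt t\,Z)]$. If $H(t_0)=0$, then $H(t)<0$ for $0<t<t_0$.*

**Lemma 3.4.** *If $\gamma>0$, every solution of (1) satisfies $\alpha m\le(1-\kappa)I$.*

*Proof of Theorem 3.1.* Put $\mu=1-1/\alpha$, and suppose that $\mu\le\kappa$. By (4), $\alpha\le2$ and $\alpha<1+\lambda/4$. Lemma 3.4 gives $\alpha^2m\le I$, so
$$\lambda I\ge\alpha^2\kappa\ge\alpha^2\mu. \tag{8}$$
Define
$$\varepsilon(v)=\frac{v+\lambda/2}{\alpha}-P(v)=-\mu v+\frac{\lambda}{2\alpha}-\lambda\theta(v).$$
Then $\varepsilon(v^*)=-\varepsilon(v)$, and $\varepsilon=x-p$ for $v>-\lambda/2$.

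*First case: $r^2\le\alpha\lambda$.* By (3) and (6),
$$\int p\,\bigl(T(L)-T(p)\bigr)\bar f=0. \tag{9}$$
If $\alpha\le1$, then $L\ge x>p$, which contradicts (9). So $\alpha>1$ and Lemma 3.2 applies. Moreover $\lambda w_0\le\lambda T(p_0)/p_0=\alpha-1\le1$.

Writing $V=(V+\lambda/2)-\lambda/2$ and using (6), we obtain
$$\mathbb E[V\varepsilon(V)]=\int(x-p)\bigl(\alpha x-\lambda T(L)\bigr)\bar f .$$
Let $\delta=T(L)-T(x)\ge0$. The function integrated against $\bar f$ equals
$$x(x-p)\Bigl(\alpha-\frac{\lambda T(x)}x\Bigr)+\lambda(p-x)\delta .$$

The factor $\alpha-\lambda T(x)/x$ increases with $x$ and equals $1$ at $x=p_0$, while $x-p$ has the sign of $p_0-x$. So the first term is at most $x(x-p)$. By (7), this is smaller than $p(T(x)-T(p))/w_0$ for $p\ne p_0$. The second term is at most $\lambda p\delta\le p\delta/w_0$.

The sum is therefore smaller than $p(T(L)-T(p))/w_0$, and (9) gives $\mathbb E[V\varepsilon(V)]<0$. But (3) and (5) give
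$$\mathbb E[V\varepsilon(V)]=\gamma^2(\lambda I-\alpha^2\mu)+r^2(\kappa-\mu), \tag{10}$$
which is nonnegative by (8). This is a contradiction.

*Second case: $r^2>\alpha\lambda$.* Since $H(r^2)=0$, Lemma 3.3 gives $H(\alpha\lambda)<0$. Let $V_0=\alpha U+\sqrt{\alpha\lambda}\,Z$, and let $e$ and $\bar f$ now refer to $V_0$. By Lemma 3.1 and (6),
$$H(\alpha\lambda)=\int e\,\bigl(T(x)-T(p)\bigr)\bar f,\qquad e>0 .$$
If $\alpha\le1$ this integral is positive, so $\alpha>1$. The first inequality of (7) yields
$$\mathbb E[U\varepsilon(V_0)]=\int e\,(x-p)\,\bar f\le \frac{H(\alpha\lambda)}{w_0}<0 .$$
On the other hand, by (5) and (8),
$$\mathbb E[U\varepsilon(V_0)]=\frac{\gamma^2}\alpha(\lambda I-\alpha^2\mu)-\lambda H(\alpha\lambda)>0 .$$
This is again a contradiction. ∎

### 3.2 Lower bound of the variance

**Proposition 3.1.** *If $\gamma>0$, every solution of (1) satisfies*
$$\sigma^2\ge\frac{\alpha^2}{(1-\kappa)I}>\frac1{(1-\kappa)^3I}.$$

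The first inequality is a form of the Fisher information bound of [13], and we include its short proof. The comparison with the classical value $1/I$ comes from Theorem 3.1.

*Proof.* The variables $S(-U)$ and $Z$ are orthogonal in $L^2$, with squared norms $I$ and $1$. Their inner products with $\Theta$ are $\alpha m$ and $-rm$. Bessel's inequality and (3) give
$$\frac{r^2m^2}{\kappa}\ge\frac{\alpha^2m^2}{I}+r^2m^2 .$$
Since $r^2=\kappa\sigma^2$, this is the first inequality. The second is Theorem 3.1. ∎

**Example 3.1.** For $\kappa=0.2$ and $\gamma^2=5$, the values reported in [11] are $\alpha\approx1.499$, $\sigma\approx4.75$ and $I^{-1/2}\approx2.66$. Our bounds give $\alpha>1.25$ and $\sigma>3.7$.

### 3.3 Over-confidence of the fitted probabilities

Let $(X,Y)$ be a new observation. When $X^\top\hat\beta=v$, the fitted model assigns probability $S(v)$ to the event $Y=1$. Given the sample, the pair $(X^\top\beta,X^\top\hat\beta)$ is Gaussian. By Theorem 2.1, the true conditional probability converges to
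$$\pi(v)=\mathbb E[S(G)\mid\alpha G+rZ=v]=\mathbb E\,S\Bigl(cv+\frac{\gamma r}{s}Z\Bigr),$$
where $s^2=\alpha^2\gamma^2+r^2$ and $c=\alpha\gamma^2/s^2$.

**Theorem 3.2.** *Let $\gamma>0$. For every solution of (1) and every $v>0$,*
$$\frac12<\pi(v)\le S(cv)<S\bigl((1-\kappa)v\bigr),\qquad c<\frac{(1-\kappa)^2\gamma^2I}{(1-\kappa)\gamma^2I+\kappa}.$$

Thus the true log-odds are always less than $1-\kappa$ times the announced log-odds. This removes the restriction to small $\kappa$ in [1, Theorem 1].

*Proof.* For $y>0$, the function $z\mapsto S(y+z)+S(y-z)$ decreases on $[0,\infty)$ from $2S(y)$ to $1$. Hence $1/2<\pi(v)\le S(cv)$. Moreover
$$\frac1c=\alpha\Bigl(1+\frac{\kappa\sigma^2}{\alpha^2\gamma^2}\Bigr).$$
Theorem 3.1 and Proposition 3.1 give the stated bound on $c$, which is less than $1-\kappa$. ∎

## 4. Inflation of the likelihood ratio

### 4.1 The case without signal

**Proposition 4.1.** *If $\gamma=0$, every solution of (1) satisfies $R>1/(1-\kappa)$.*

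*Proof.* Here $V=rZ$, so we are free to set $\alpha=R$. Then $L=\lambda(v+\lambda/2)/r^2=x$. Suppose that $\mu=1-1/R\le\kappa$. The first case of the proof of Theorem 3.1 gives $\mathbb E[V\varepsilon(V)]<0$, since this step uses only (3), (4) and $L\ge x$. But (10) now reads $\mathbb E[V\varepsilon(V)]=r^2(\kappa-\mu)\ge0$. ∎

### 4.2 Arbitrary signal strength

**Theorem 4.1.** *For every $\gamma\ge0$, every solution of (1) satisfies $R>1$.*

By Theorem 2.1, the likelihood ratio test calibrated by Wilks' theorem therefore has a limiting size strictly larger than its nominal level. This holds at every level and throughout the existence region.

The idea is that $R\le1$ forces $\alpha$ to be small compared with $\lambda$. The law of $V$ then puts too little mass to the left of $-\lambda/2$ for (3) to hold. The next two lemmas are proved in Appendix B.

**Lemma 4.1.** *If $\gamma>0$ and a solution of (1) satisfies $r^2\le\alpha\lambda$, then $\alpha m\le\frac12\mathbb E\,\Theta$.*

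Define the increasing bijection $\Lambda:[1,\infty)\to[0,\infty)$ by
$$\Lambda(a)=\frac{4a^2(a-1)}{a-2/5}.$$

**Lemma 4.2.** *Let $a>1$, $\lambda=\Lambda(a)$ and $g=P\theta+2\theta^2-2\omega(\theta)$. Let $f$ be a probability density with finite first moment such that*

1. *$f(v^*)\le e^{-(v+\lambda/2)/a}f(v)$ for $v>-\lambda/2$;*
2. *$\varphi_s\le f\le2\varphi_s$ on $[0,\infty)$, for some $s>0$.*

*Then $\int gf>0$.*

*Proof of Theorem 4.1.* By Proposition 4.1 we may assume $\gamma>0$. Suppose that $R\le1$. Since $\alpha>1$, we have $r^2\le\alpha\lambda$. By (3) and Lemma 4.1,
$$\mathbb E[\Theta^2+\omega(\Theta)]=(R+1)m\le\frac{\mathbb E\,\Theta}{\alpha}.$$
Hence some $z\in(0,1)$ satisfies $z+\omega(z)/z\le1/\alpha$. With $\mu=1-1/\alpha>0$, this rearranges to
$$\lambda\,z(1-z)(1-z-\mu)\ge\mu .$$
We can therefore write $1-z=\mu+(1-\mu)y$ with $y\in(0,1)$. Using $y(1-y)\le1/4$ and $y^2(1-y)\le4/27<3/20$, we find
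$$z(1-z)(1-z-\mu)=(1-\mu)^2y(1-y)\bigl(\mu+(1-\mu)y\bigr)\le\frac{\alpha-2/5}{4\alpha^3}.$$
Consequently $\lambda\ge\Lambda(\alpha)$, so $\lambda=\Lambda(a)$ for some $a\ge\alpha$.

By Lemma 3.1, the density $f$ of $V$ satisfies the first condition of Lemma 4.2. It satisfies the second because $f=2\varphi_s\pi$ and $1/2\le\pi\le1$ on $[0,\infty)$. Thus $\mathbb E\,g(V)>0$. But (3) gives $\mathbb E\,g(V)=2(R-1)m\le0$. ∎

## 5. The probit link

Let $\Phi$ be the standard normal distribution function and $\psi=\varphi_1/\Phi$. The probit version of (1) is obtained by giving $U$ the density $2\Phi(u)\varphi_\gamma(u)$ and by defining
$$P(v)-\lambda\psi(P(v))=v,\qquad\theta=\psi(P).$$
The identities (3) are unchanged. The following statement concerns this system.

**Theorem 5.1.** *Every solution of the probit system satisfies $R>1/(1-\kappa)$. If $\gamma>0$, it also satisfies $\alpha>1$.*

*Proof.* Let $k=-\psi'$, so that $k(p)=\psi(p)^2+p\psi(p)$. This function is positive and strictly decreasing [10].

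By (3), $\mathbb E\,k(P(V))=\mathbb E\,\Theta^2=R\kappa/\lambda$. Jensen's inequality gives
$$\kappa=\mathbb E\,\frac{\lambda k(P(V))}{1+\lambda k(P(V))}<\frac{R\kappa}{1+R\kappa},$$
which is the first claim.

For the second claim, we first check that $k$ is log-concave. We have $1/\psi(p)=\int_0^\infty e^{pt-t^2/2}\,dt$. Let $c_1,c_2,c_3$ be the first three cumulants of the density proportional to this integrand. Then $k=c_1\psi$ and
$$(\log k)''=\frac{c_3}{c_1}-\frac{c_2^2}{c_1^2}-c_2 .$$
Every log-concave law on $\mathbb R$ satisfies $c_3\le2c_2^{3/2}$ [2]. Hence $(\log k)''\le-(\sqrt{c_2}-c_2/c_1)^2\le0$.

It follows that $\omega_0=k\circ\psi^{-1}$ is concave, since its derivative at $\psi(p)$ is $-(\log k)'(p)$. Now $\theta'=-\omega(\theta)$, where $\omega=\omega_0/(1+\lambda\omega_0)$ is positive, increasing and concave on $(0,\infty)$. So $\theta$ is both convex and log-concave.

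Put $\chi=\theta^{-1}\circ A$. Jensen's inequality gives $A\ge\theta$ and $-A'\le\omega(A)$. Equivalently, $\chi(v)\le v$ and $\chi'\le1$. For $u>0$, the log-concavity of $\theta$ then yields
$$\frac{A(u)}{A(-u)}\ge\frac{\theta(\chi(-u)+2u)}{\theta(\chi(-u))}\ge\frac{\theta(u)}{\theta(-u)} .$$
Next, the ratio
$$\frac{\psi(v)}{\theta(v)}=1+\lambda\int_0^1k\bigl((1-t)v+tP(v)\bigr)\,dt$$
is strictly decreasing in $v$. Thus $\theta(u)/\theta(-u)>\psi(u)/\psi(-u)=\Phi(-u)/\Phi(u)$.

If $\alpha\le1$, then $A(\alpha u)\ge A(u)$ and $A(-\alpha u)\le A(-u)$. Hence
$$\mathbb E[U\Theta]=2\int_0^\infty u\,\bigl[\Phi(u)A(\alpha u)-\Phi(-u)A(-\alpha u)\bigr]\varphi_\gamma(u)\,du>0,$$
contrary to (1). ∎

## 6. Conclusion and discussion

For logistic regression with Gaussian covariates in the proportional regime, each classical approximation errs in a fixed direction, whatever the ratio $\kappa$ and the signal strength. Table 1 collects the bounds.

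**Table 1.** Bounds for the logistic link. The first three rows assume $\gamma>0$.

| Quantity | Classical value | Bound |
|---|---|---|
| Inflation factor $\alpha$ | $1$ | $>1/(1-\kappa)$ (Theorem 3.1) |
| Variance $\sigma^2$ | $1/I$ | $>1/((1-\kappa)^3I)$ (Proposition 3.1) |
| True log-odds over fitted log-odds | $1$ | $<1-\kappa$ (Theorem 3.2) |
| Likelihood ratio constant $R$ | $1$ | $>1$ (Theorem 4.1), and $>1/(1-\kappa)$ if $\gamma=0$ (Proposition 4.1) |

Two questions remain open. We have not proved the stronger bound $R>1/(1-\kappa)$ for the logistic link when $\gamma>0$. Our arguments also use the symmetry between the two classes, so they do not cover models with a nonzero intercept or with more than two classes.

## A. Proofs of the lemmas of Section 3

### A.1 Proof of Lemma 3.1

Put $v_0=-r^2/(2\alpha)$. Completing the square, the joint density of $(U,V)$ is
$$2S(u)\varphi_\gamma(u)\varphi_r(v-\alpha u)=\mathrm{const}\cdot e^{v/(2\alpha)}\,\frac{\varphi_\gamma(u)}{\cosh(u/2)}\,\varphi_r(v-v_0-\alpha u).$$
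Hence $f(v)=e^{v/(2\alpha)}K(v-v_0)$, where $K$ is even and unimodal. The same formula shows that $e(v)$ is an odd function of $v-v_0$, positive for $v>v_0$.

If $r^2\le\alpha\lambda$, then $v_0\ge-\lambda/2$. For $v>-\lambda/2$ we then have $|v^*-v_0|\ge|v-v_0|$, so $L\ge(v-v^*)/(2\alpha)=x$. If $r^2=\alpha\lambda$, then $v_0=-\lambda/2$, and the remaining assertions follow. ∎

### A.2 Proof of Lemma 3.2

The ratio $T(p)/p$ decreases strictly from $1/4$ to $0$, so $p_0$ exists and is unique. We have
$$\frac xp=\frac{1+\lambda T(p)/p}{1+\lambda T(p_0)/p_0}.$$
Thus $x/p$ lies between $1$ and $p_0T(p)/(pT(p_0))$. Since $x$ increases with $p$ and equals $p_0$ at $p_0$, it lies strictly between $p$ and $p_0$. The first inequality of (7) follows from the concavity of $T$ on $[0,\infty)$.

For $p<p_0$, concavity and the bound on $x/p$ give
$$\frac px\cdot\frac{T(x)-T(p)}{x-p}\ \ge\ \frac{pT(p_0)}{p_0T(p)}\cdot\frac{T(p_0)-T(p)}{p_0-p}
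=\frac{T(p_0)^2}{p_0^2}\cdot\frac{1/T(p)-1/T(p_0)}{1/p-1/p_0}.$$
By Cauchy's mean value theorem, the last fraction equals $\zeta^2T'(\zeta)/T(\zeta)^2=\zeta^2/\sinh^2(\zeta/2)$ for some $\zeta$ strictly between $p$ and $p_0$. This function is strictly decreasing, so the right-hand side exceeds $w_0$.

For $p>p_0$, all these inequalities are reversed. In both cases, multiplying by $x(x-p)$ gives the second inequality of (7). ∎

### A.3 Proof of Lemma 3.3

It suffices to show that $H'>0$ at every zero of $H$. Let $t$ be a zero, and take $r=\sqrt t$ in the definition of $A$. The heat equation gives $2H'(t)=\mathbb E[UA''(\alpha U)]$.

Put $\ell=A''(0)/A(0)$. It is nonnegative because $-A'$ is unimodal about $-\lambda/2$. The function $\theta''/\theta=\omega'(\theta)h$ is negative on $(-\infty,-\lambda/2)$, and positive and strictly increasing on $(-\lambda/2,\infty)$.

Let $\eta=\theta''-\ell\theta$. By the choice of $\ell$, $\int\eta\varphi_r=0$. So $\eta$ is negative to the left of some point $v_1$ and positive to its right. Therefore
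$$A''(y)-\ell A(y)=e^{(yv_1-y^2/2)/t}\int\eta(v)\bigl(e^{y(v-v_1)/t}-1\bigr)\varphi_r(v)\,dv$$
has the sign of $y$. Since $H(t)=0$, we conclude that
$$2H'(t)=\mathbb E\bigl[U\,(A''-\ell A)(\alpha U)\bigr]>0 .\qquad ∎$$

### A.4 Proof of Lemma 3.4

Let $B=-A'$ and
$$C(y)=1-A(y)-A(-y)=\int_{-\lambda}^0B(y+z)\,dz .$$
Both $C$ and $S'$ are even and unimodal. By (5) and Chebyshev's association inequality applied to $|G|$,
$$\alpha m=\mathbb E[2S'(G)A(\alpha G)]=I-\mathbb E[S'(G)C(\alpha G)]\le I\bigl(1-\mathbb E\,C(\alpha G)\bigr).$$
The function $z\mapsto\mathbb E\,B(\alpha G+z)$ is symmetric and unimodal about $-\lambda/2$. Hence $\mathbb E\,C(\alpha G)\ge\lambda\,\mathbb E\,B(\alpha G)$.

Finally, $B(y)\le B(-y)$ for $y\ge0$, so
$$m=\mathbb E[2S(G)B(\alpha G)]\le\mathbb E\,B(\alpha G).$$
Thus $\mathbb E\,C(\alpha G)\ge\lambda m=\kappa$. ∎

## B. Proofs of the lemmas of Section 4

### B.1 Proof of Lemma 4.1

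We start with a property of $h=-\theta'/\theta$.

**Lemma B.1.** *Let $v_0\ge-\lambda/2$ and $\ell\le1$. The set of $y>0$ such that $h(v_0+y)+h(v_0-y)<\ell$ is an interval $(0,y_0)$, with $y_0\in[0,\infty]$.*

*Proof.* Write $w=\theta(1-\theta)$. Differentiating $1/h=1/(1-\theta)+\lambda\theta$ gives
$$h'=h(1-h)M,\qquad M=\frac1{1+\lambda w}\Bigl(1-\frac{\lambda w}{1+\lambda(1-\theta)}\Bigr)>0 .$$
Use the indices $\pm$ for values at $v_0\pm y$. We have $\theta_+<\theta_-$, and $\theta_++\theta_-\le1$ by (2). Hence $w_+\le w_-$ and $M_+\ge M_-$.

Also $h_+>h_-$. So whenever $h_++h_-<1$, we have $h_+(1-h_+)>h_-(1-h_-)$, and therefore $h'_+>h'_-$. The sum $h_++h_-$ is thus strictly increasing in $y$ wherever it is less than $1$. Once it has reached $\ell$, it cannot fall below $\ell$ again. ∎

*Proof of Lemma 4.1.* For $u>0$, let $D(u)=S(u)A(\alpha u)-S(-u)A(-\alpha u)$. We show that $D$ is first nonnegative and then nonpositive, by a variation-diminishing argument [7].

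Put $v_0=-r^2/(2\alpha)\ge-\lambda/2$ and $Q(y)=e^{y/(2\alpha)}\theta(v_0+y)$. The function $\log Q(y)-\log Q(-y)$ vanishes at $0$, and its derivative is $1/\alpha-h(v_0+y)-h(v_0-y)$. Since $\alpha>1$, Lemma B.1 provides $y_1\in[0,\infty]$ such that $Q(y)-Q(-y)$ is nonnegative on $(0,y_1)$ and nonpositive on $(y_1,\infty)$.

A Gaussian change of mean gives $\mathbb E\,Q(\alpha u+rZ)=e^{r^2/(8\alpha^2)}e^{u/2}A(\alpha u)$. Hence $D(u)$ is a positive multiple of
$$\int_0^\infty\bigl(Q(y)-Q(-y)\bigr)\sinh\Bigl(\frac{\alpha uy}{r^2}\Bigr)\varphi_r(y)\,dy .$$
If $y_1$ is $0$ or $\infty$, this has a constant sign. Otherwise, divide it by $\sinh(\alpha uy_1/r^2)$. The ratio of the two hyperbolic sines decreases in $u$ when $y<y_1$ and increases when $y>y_1$. The quotient is therefore nonincreasing in $u$, which proves the sign pattern of $D$.

Now $2\int_0^\infty uD\varphi_\gamma=\mathbb E[U\Theta]=0$, and $T(u)/u$ is decreasing. It follows that
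$$\mathbb E[T(U)\Theta]=2\int_0^\infty TD\varphi_\gamma\ge0 .$$
By (5), $\alpha m=\frac12\mathbb E\,\Theta-\mathbb E[T(U)\Theta]\le\frac12\mathbb E\,\Theta$. ∎

### B.2 Proof of Lemma 4.2

*Step 1: pairing $v$ with $v^*$.* For $v>-\lambda/2$, write $p=P(v)$, $t=\tanh(p/2)$, $q=p-2t\ge0$, $\theta=\theta(v)$, $w=\theta(1-\theta)$ and $\omega=\omega(\theta)$. Then
$$g(v)=\theta q+2(w-\omega),\qquad g(v^*)=-e^p\theta q+2(w-\omega),$$
and
$$dv=(1+\lambda w)\,dp,\qquad (w-\omega)\,dv=\lambda w^2\,dp=-\lambda w\,d\theta .$$
Put
$$b=\frac{\lambda}{2(a-1)}=\frac{2a^2}{a-2/5}.$$
By (2), $p-(v+\lambda/2)/a=(1-1/a)(p-bt)$. The first hypothesis and $w\ge\omega$ give
$$\int gf\ge\int_{-\lambda/2}^\infty\Bigl[\theta q\bigl(1-e^{(1-1/a)(p-bt)}\bigr)+2(w-\omega)\Bigr]f(v)\,dv. \tag{11}$$

*Step 2: the point where the first term changes sign.* We have $b>10/3$ and $b\ge2a+0.8$. Let $p_1$ be the positive solution of $p\coth(p/2)=b$. Since $3\coth(3/2)<10/3$, we have $p_1>3$ and
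$$b-p_1=\frac{2p_1}{e^{p_1}-1}<0.32 .$$
Set $y=b-1.4>1.93$ and $\rho=e^{-p_1}$. Then
$$\rho<0.05,\qquad \rho<0.34\,e^{-y},\qquad \lambda=2b(a-1)\le y^2-1.96 .$$
The maximum of $(y^2-1.96)e^{-y}$ on $y>0$ is attained at $1+\sqrt{2.96}$ and is less than $0.36$. So $\lambda\rho<1/8$. In particular, $v_1=p_1-\lambda S(-p_1)$ is positive.

Both terms in (11) are nonnegative for $v\le v_1$. By the second hypothesis, $f\ge\varphi_s(v_1)$ on $[0,v_1]$ and $f\le2\varphi_s(v_1)$ on $[v_1,\infty)$. Hence
$$\frac{\int gf}{2\varphi_s(v_1)}\ge\lambda\int_{\theta(v_1)}^{\theta(0)}z(1-z)\,dz-N, \tag{12}$$
where
$$N=\int_{p_1}^\infty\theta q\bigl(e^{(1-1/a)(p-bt)}-1\bigr)(1+\lambda w)\,dp .$$

*Step 3: the negative part.* For $p=p_1+z$ with $z\ge0$, we have $p-bt\le z$, $q\le z+b-2$, $\theta\le\rho e^{-z}$ and $w\le\rho$. Thus
$$N\le\frac98\rho\int_0^\infty(e^{-z/a}-e^{-z})(z+b-2)\,dz=\frac98\rho\,(a-1)(a+b-1)\le\frac98\lambda\rho\Bigl(\frac34-\frac{0.7}b\Bigr).$$

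*Step 4: the positive part.* The number $z=\theta(0)\in(0,1/2)$ solves $\log((1-z)/z)=\lambda z$. The left-hand side is convex on $(0,1/2]$, and its tangent at $1/4$ shows that it is at least $2.4-5.4z$ there. Therefore
$$\theta(0)\ge\frac{2.4}{5.4+\lambda}\ge z_0:=\frac{2.4}{y^2+3.44}.$$
Since $z_0<0.336$ and $\theta(v_1)\le\rho$,
$$\int_{\theta(v_1)}^{\theta(0)}z(1-z)\,dz\ge z_0^2\Bigl(\frac12-\frac{z_0}3\Bigr)-\frac{\rho^2}2>\frac{2.2}{(y^2+3.44)^2}-0.025\rho .$$

*Step 5: comparison.* By (12), it remains to check that
$$0.34\,(y^2+3.44)^2e^{-y}\Bigl[\frac98\Bigl(\frac34-\frac{0.7}b\Bigr)+0.025\Bigr]<2.2 .$$
On $y\ge1.93$, the function $(y^2+3.44)^2e^{-y}$ increases up to $2+\sqrt{0.56}$ and then decreases. Its maximum is less than $7.8$, and its value at $7$ is less than $2.6$.

- If $y\le7$, then $b\le8.4$ and the bracket is at most $0.775$. The left-hand side is less than $2.06$.
- If $y>7$, the bracket is less than $0.87$. The left-hand side is less than $0.8$.

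This proves the lemma. ∎

## References

[1] Y. Bai, S. Mei, H. Wang and C. Xiong. Don't just blame over-parametrization for over-confidence: theoretical analysis of calibration in binary classification. *ICML*, 2021. arXiv:2102.07856.

[2] S. Bubeck and R. Eldan. The entropic barrier: a simple and optimal universal self-concordant barrier. *COLT*, 2015.

[3] E. J. Candès and P. Sur. The phase transition for the existence of the maximum likelihood estimate in high-dimensional logistic regression. *Ann. Statist.* 48, 2020.

[4] J. Chen and A. Mazumdar. Minimax optimal estimator and improved error rate for the MLE in logistic regression with Gaussian design. arXiv:2608.17260, 2026.

[5] G. M. Cordeiro and P. McCullagh. Bias correction in generalized linear models. *J. Roy. Statist. Soc. B* 53, 1991.

[6] L. Devilliers, S. Allassonnière, A. Trouvé and X. Pennec. Template estimation in computational anatomy: Fréchet means in top and quotient spaces are not consistent. arXiv preprint, 2016.

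[7] S. Karlin. *Total Positivity*. Stanford University Press, 1968.

[8] T. Koriyama and P. C. Bellec. Phase transitions for the existence of unregularized M-estimators in single index models. arXiv:2501.03163, 2025.

[9] T. Richardson and R. Urbanke. *Modern Coding Theory*. Cambridge University Press, 2008.

[10] M. R. Sampford. Some inequalities on Mill's ratio and related functions. *Ann. Math. Statist.* 24, 1953.

[11] P. Sur and E. J. Candès. A modern maximum-likelihood theory for high-dimensional logistic regression. *Proc. Natl. Acad. Sci. USA* 116, 2019. arXiv:1803.06964.

[12] P. Sur, Y. Chen and E. J. Candès. The likelihood ratio test in high-dimensional logistic regression is asymptotically a rescaled chi-square. *Probab. Theory Related Fields* 175, 2019. arXiv:1706.01191.

[13] H. Taheri, R. Pedarsani and C. Thrampoulidis. Sharp asymptotics and optimal performance for inference in binary models. *AISTATS*, 2020.

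[14] Q. Zhao, P. Sur and E. J. Candès. The asymptotic distribution of the MLE in high-dimensional logistic models: arbitrary covariance. *Bernoulli* 28, 2022. arXiv:2001.09351.
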